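\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheoremstyle{numberfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
  {\thmnumber{#2}. \thmname{#1}\thmnote{ #3}}
\theoremstyle{numberfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}[1]{\varrho(#1)}
\newcommand{\cl}[2][X]{\mathrm{cl}_{#1}\!\left(#2\right)}
\newcommand{\baire}[1]{{}^{\omega}{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}

\title{Remote Points of Products with a Large Metrizable Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

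\begin{abstract}
A. Dow asked whether for every compact space $X$ there is a discrete space $\kappa$ such that $\kappa\times X$ has remote points. The answer was known to be positive if the GCH holds at arbitrarily large cardinals. We give a positive answer in ZFC. In fact, $M\times X$ has remote points whenever $X$ is Tychonoff and $M$ is a metrizable space of weight at least $2^{\pi w(X)}$. We also show, relative to an inaccessible cardinal, that this bound is optimal: consistently, there is a compact space $K$ of weight $\omega_1$ such that $\kappa\times K$ has remote points if and only if $\kappa\geq 2^{\omega_1}$.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are Tychonoff and non-empty, and a cardinal that appears as a factor of a product carries the discrete topology. A \emph{remote point} of a space $X$ is a point of $X^\ast=\beta X-X$ that lies in the closure of no nowhere dense subset of $X$. These points form a subspace $\R{X}$ of $X^\ast$.

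Fine and Gillman \cite{finegillman} constructed remote points of the real line under CH. Van Douwen \cite{vd} and Chae and Smith \cite{chaesmith} later found them, in ZFC, in all non-pseudocompact spaces of countable $\pi$-weight and all non-compact metrizable spaces. On the other hand, van Douwen and van Mill \cite{vdvm} gave a non-compact, $\sigma$-compact space with no remote points. See \cite{bardylasupina} for a recent account of the subject.

One may try to supply a space with remote points by multiplying it by a large and simple factor. The simplest choice leads to the following problem. It appears for compact $X$ in Dow's chapter of \emph{Open Problems in Topology} \cite{dowquestions}, and for arbitrary $X$ as Question 3 in the discussion of remote points in \cite{pearl}.

\begin{ques}\label{main}
Is there, for every space $X$, a cardinal $\kappa$ such that $\kappa\times X$ has remote points?
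\end{ques}

The closest earlier results that we know of are due to Peters and to Dow and Peters.

\begin{thm}\cite{peters}\label{thmpeters}
If $\kappa\geq\pi w(X)$, then $\baire{\kappa}\times X$ has remote points.
\end{thm}

\begin{thm}\cite{dowpeters}\label{thmdowpeters}
Assume that $2^\mu=\mu^+$ for arbitrarily large cardinals $\mu$. Then for every compact space $X$ there is a cardinal $\kappa$ such that $\kappa\times X$ has remote points.
\end{thm}

Theorem \ref{thmpeters} holds because $\baire{\kappa}\times X$ has a $\sigma$-locally finite $\pi$-base, and a discrete factor cannot create such a $\pi$-base. The hypothesis of Theorem \ref{thmdowpeters} fails in the model of Foreman and Woodin \cite{foremanwoodin}. Our main result answers Question \ref{main} in ZFC and shows that every metrizable factor will do if its weight is large enough.

\begin{thm}\label{thmmain}
If $X$ is a space and $M$ is a metrizable space with $w(M)\geq 2^{\pi w(X)}$, then $M\times X$ has remote points. In particular, $\kappa\times X$ has remote points for all $\kappa\geq 2^{\pi w(X)}$.
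\end{thm}

A smaller discrete factor may suffice when the cellularity of $X$ is small, see Corollary \ref{corodiscrete}. The case of countable $\pi$-weight might suggest that $\kappa=\pi w(X)$ is always enough. However, the bound in Theorem \ref{thmmain} can be exact. Call a space \emph{nowhere separable} if none of its non-empty open subsets is separable.

\begin{thm}\label{thmsharp}
If the existence of an inaccessible cardinal is consistent, then so is $\mathrm{MA}+\neg\mathrm{CH}$ together with the following statement. Let $K$ be a compact space with $\pi w(K)<\cont$ that has a dense, nowhere separable, metrizable subspace, and let $M$ be locally compact and metrizable. Then $M\times K$ has remote points if and only if $w(M)\geq 2^{\pi w(K)}$.
\end{thm}

We use the work of Hern\'andez-Guti\'errez, Hru\v s\'ak and Tamariz-Mascar\'ua \cite{hht} on the homeomorphism type of $\R{X}$. Their method is to cut a metrizable space into open pieces of uniform cellularity and to replace each piece by a standard space with the same absolute. They also exploit the fact that Baire category passes between a space and its $G_\delta$-dense subspaces. We apply their decomposition to the existence problem. It reduces both of our theorems to concrete spaces, and one step in our treatment of the discrete factor resembles their transfer of category.

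Section \ref{known} collects the results that we quote. Question \ref{main} is answered in Section \ref{discrete}, and Theorem \ref{thmmain} is proved in Section \ref{metrizable}. In Section \ref{ultrapowers} we show that a remote point of $M\times K$ yields an ultrapower of $\omega$ of small cofinality. In Section \ref{martin} we rule out such ultrapowers in a model of MA and so obtain Theorem \ref{thmsharp}.

\section{Known Results}\label{known}

We follow \cite{eng} for topology and \cite{kunenbook} for set theory. The cardinal functions $w$, $\pi w$, $d$ and $c$ (cellularity) take only infinite values; they coincide on metrizable spaces. The \v Cech-Stone extension of a continuous function $f$ is denoted by $\beta f$.

A continuous surjection is \emph{irreducible} if it is closed and maps no proper closed subset onto its range. Two spaces are \emph{coabsolute} if their absolutes are homeomorphic or, equivalently, if they are perfect irreducible images of a single space. We use three standard facts (see \cite[Chapter 6]{porterwoods} for absolutes). The regular open algebra $\RO(X)$ does not change when $X$ is replaced by a dense subspace or by a coabsolute space. Compact spaces with isomorphic regular open algebras are coabsolute. Finally, the product of two perfect irreducible functions is perfect and irreducible, so the absolute of $X\times Y$ depends only on the absolutes of $X$ and $Y$.

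Gates \cite[Theorem 2.4]{gates} proved that an irreducible function onto a normal space induces a homeomorphism between the sets of remote points. Applying this to absolutes gives the principle on which \cite{hht} is built.

\begin{propo}\label{transfer}
If $X$ and $Y$ are coabsolute normal spaces, then $\R{X}$ and $\R{Y}$ are homeomorphic.
\end{propo}

A space has \emph{uniform cellularity} $\mu$ if all of its non-empty open subsets have cellularity $\mu$.

\begin{propo}\cite[Section 5]{hht}\label{pieces}
\begin{itemize}
\item[$(a)$] Every metrizable space has a pairwise disjoint family of non-empty open subsets, each of uniform cellularity, whose union is dense.
\item[$(b)$] Every nowhere locally compact, completely metrizable space of uniform cellularity $\mu$ is coabsolute with $\baire{\mu}$.
\end{itemize}
\end{propo}

Part $(a)$ is stated in \cite{hht} for spaces without isolated points, but the argument is general. Every non-empty open set contains one of least cellularity, so any maximal pairwise disjoint family of open sets of uniform cellularity works.

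\begin{propo}\cite{henriksenpeters}\label{sigmapi}
Every non-pseudocompact space with a $\sigma$-locally finite $\pi$-base has remote points.
\end{propo}

The next statement is the Engelking-Kar\l owicz Theorem.

\begin{propo}\cite{ek}\label{ek}
Let $\kappa$ and $\lambda$ be infinite cardinals with $\kappa^\lambda=\kappa$. There is a set $I$ of functions from $2^\kappa$ to $\lambda$ such that $|I|=\kappa$ and every partial function from $2^\kappa$ to $\lambda$ of size at most $\lambda$ extends to a member of $I$.
\end{propo}

Our products need not be normal, so we include a version of \cite[Proposition 2.6]{hht} that does not assume normality.

\begin{lemma}\label{regularclosed}
If a regular closed subset $R$ of a space $Y$ has remote points, then so does $Y$.
\end{lemma}
\begin{proof}
Let $e:R\to Y$ be the inclusion, let $p\in\R{R}$ and let $q=\beta e(p)$. Since $\cl[\beta Y]{R}$ is a compactification of $R$, we have $q\in\cl[\beta Y]{R}-R\subset Y^\ast$ by \cite[3.5.7]{eng}.

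Let $N\subset Y$ be nowhere dense. The union of $N\cap R$ with the boundary of $R$ is nowhere dense in $R$, so it is contained in the zero set of a continuous $f:R\to[0,1]$ with $\beta f(p)=1$. Extending $f$ by $0$ gives a continuous $g:Y\to[0,1]$ that vanishes on $N$. Since $\beta g(q)=\beta f(p)=1$, we conclude that $q\notin\cl[\beta Y]{N}$.
\end{proof}

\section{Discrete Factors}\label{discrete}

Throughout this section $\kappa$ and $\lambda$ are infinite cardinals with $\kappa^\lambda=\kappa$; in particular $\lambda<\kappa$.

To build a remote point of $\kappa\times X$ we have to avoid $2^\kappa$ nowhere dense sets. A direct diagonalization handles only $\kappa$ earlier choices at a time, which explains the hypothesis of Theorem \ref{thmdowpeters}. Kunen \cite{kunenindep} and Shelah \cite{shelah} removed the same hypothesis from constructions of ultrafilters by means of independent families of functions, and we borrow that device.

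Let $\Sigma$ be the set of partial functions from $2^\kappa$ to $\lambda$ of size at most $\lambda$, and fix $I$ as in Proposition \ref{ek}. For $s\in\Sigma$ let $[s]=\{i\in I:s\subset i\}$. Call $A\subset I$ \emph{large} if there is $s\in\Sigma$ such that $A\cap[t]\neq\emptyset$ whenever $s\subset t\in\Sigma$. Such an $s$ is a \emph{witness} for $A$.

The set $I$ meets every non-empty $G_\lambda$-subset of the product of $2^\kappa$ copies of $\lambda$, and the large sets are the somewhere dense ones in the $G_\lambda$-topology. Part $(b)$ below says that $I$ inherits a category theorem from the product, in the manner of \cite[Lemma 6.7]{hht}.

\begin{lemma}\label{large}
The set $I$ is large, and every large set $A$ has the following properties.
\begin{itemize}
\item[$(a)$] If $s$ is a witness for $A$, $\alpha\in 2^\kappa-\dom(s)$ and $\gamma<\lambda$, then $\{i\in A:i(\alpha)=\gamma\}$ is large. In particular, $A$ is infinite.
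\item[$(b)$] If $A=\bigcup\{A_\gamma:\gamma<\lambda\}$, then some $A_\gamma$ is large.
\end{itemize}
\end{lemma}
\begin{proof}
The empty function is a witness for $I$. In $(a)$, the function $s\cup\{(\alpha,\gamma)\}$ is a witness. Letting $\gamma$ vary, we obtain $\lambda$ pairwise disjoint non-empty subsets of $A$.

For $(b)$, let $s$ be a witness for $A$ and assume that no $A_\gamma$ is large. By recursion on $\gamma<\lambda$ choose $t_\gamma\in\Sigma$ that extends $s\cup\bigcup\{t_\delta:\delta<\gamma\}$ and satisfies $A_\gamma\cap[t_\gamma]=\emptyset$. This is possible because the function being extended belongs to $\Sigma$ and is not a witness for $A_\gamma$. Then $t=\bigcup\{t_\gamma:\gamma<\lambda\}$ belongs to $\Sigma$, extends $s$ and satisfies $A\cap[t]=\emptyset$, a contradiction.
\end{proof}

The following is the main step. It allows us to make $2^\kappa$ choices in each of $\kappa$ spaces so that any finitely many of the choices are compatible in infinitely many of the spaces.

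\begin{propo}\label{guess}
Let $\{U_i:i\in J\}$ be spaces, where $|J|=\kappa$. For each $\xi<2^\kappa$ and $i\in J$, let $\{O(\xi,i,\gamma):\gamma<\lambda\}$ be a family of open subsets of $U_i$ with dense union. Then there are functions $g_\xi:J\to\lambda$, for $\xi<2^\kappa$, such that for every non-empty finite $E\subset 2^\kappa$ the set
$$
\Big\{i\in J:\bigcap_{\xi\in E}O(\xi,i,g_\xi(i))\neq\emptyset\Big\}
$$
is infinite.
\end{propo}
\begin{proof}
We may assume that $J=I$. For a finite partial function $q$ from $2^\kappa$ to $\lambda$ let
$$
C(q)=\Big\{i\in I:\bigcap_{\eta\in\dom(q)}O(\eta,i,q(\eta))\neq\emptyset\Big\},
$$
with $C(\emptyset)=I$. Every non-empty open subset of $U_i$ meets $O(\xi,i,\gamma)$ for some $\gamma<\lambda$. Hence, whenever $\xi\notin\dom(q)$,
\begin{equation}\label{cover}
C(q)=\bigcup_{\gamma<\lambda}C(q\cup\{(\xi,\gamma)\}).
\end{equation}

We choose ordinals $\alpha_\xi<2^\kappa$ by recursion on $\xi<2^\kappa$. As soon as $\alpha_\eta$ is defined for all $\eta\in\dom(q)$, let
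$$
A(q)=\{i\in C(q):i(\alpha_\eta)=q(\eta)\textrm{ for all }\eta\in\dom(q)\}.
$$
At stage $\xi$ consider all sets of the form $A(q)\cap C(q\cup\{(\xi,\gamma)\})$, where $\dom(q)\subset\xi$ and $\gamma<\lambda$. There are at most $|\xi|+\lambda$ of them. Choose a witness for each one that is large. The union of the domains of these witnesses has size at most $|\xi|+\lambda<2^\kappa$, and we take $\alpha_\xi$ outside it.

\vskip11pt
\noindent{\it Claim:} Every finite $E\subset 2^\kappa$ is the domain of some $q$ such that $A(q)$ is large.
\vskip11pt

We use induction on $|E|$, starting from $A(\emptyset)=I$. Let $\xi=\max E$ and let $q$ have domain $E-\{\xi\}$, with $A(q)$ large. By (\ref{cover}) and Lemma \ref{large}$(b)$ there is $\gamma<\lambda$ such that $A(q)\cap C(r)$ is large, where $r=q\cup\{(\xi,\gamma)\}$. This set was considered at stage $\xi$, so it has a witness whose domain omits $\alpha_\xi$. By Lemma \ref{large}$(a)$, the set
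$$
A(r)=\{i\in A(q)\cap C(r):i(\alpha_\xi)=\gamma\}
$$
is large. This proves the Claim.

Define $g_\xi(i)=i(\alpha_\xi)$. Given $E$, take $q$ as in the Claim. Each of the infinitely many $i\in A(q)$ belongs to $C(q)$ and satisfies $g_\xi(i)=q(\xi)$ for all $\xi\in E$, as required.
\end{proof}

\begin{thm}\label{thmsum}
Suppose that a space $Y$ has a discrete family $\{U_i:i<\kappa\}$ of non-empty open sets such that $c(U_i)\leq\lambda$ and $\pi w(U_i)\leq 2^\kappa$ for all $i<\kappa$. Then $\R{Y}$ contains a copy of $\beta\kappa$.
\end{thm}
\begin{proof}
For a continuous $f:Y\to[0,1]$ let $O_f$ be the interior of $f^\leftarrow(1)$. For each $i<\kappa$, by choosing one function for each member of a $\pi$-base of $U_i$, we obtain a set $\F_i$ of at most $2^\kappa$ continuous functions from $Y$ to $[0,1]$ such that
\begin{itemize}
\item[$(i)$] each $f\in\F_i$ vanishes outside $U_i$ and has $O_f\neq\emptyset$,
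\item[$(ii)$] for each non-empty open $G\subset U_i$, some $f\in\F_i$ vanishes outside $G$.
\end{itemize}
For $J\subset\kappa$ write $U(J)=\bigcup\{U_i:i\in J\}$.

\vskip11pt
\noindent{\it Claim:} If $J\subset\kappa$ and $|J|=\kappa$, there is $p\in\cl[\beta Y]{U(J)}-Y$ such that for every nowhere dense $N\subset Y$ some continuous $h:Y\to[0,1]$ vanishes on $N\cup(Y-U(J))$ and satisfies $\beta h(p)=1$.
\vskip11pt

By an \emph{array} we mean a function $a$ on $J\times\lambda$ such that, for every $i\in J$, the entries $a(i,\gamma)$ belong to $\F_i$ and $\bigcup\{O_{a(i,\gamma)}:\gamma<\lambda\}$ is dense in $U_i$.

For every nowhere dense $N\subset Y$ there is an array whose entries vanish on $N$. Indeed, given $i\in J$, take a maximal set $\mathcal{H}\subset\F_i$ of functions that vanish on $N$ and for which the sets $O_f$ are pairwise disjoint. If $\bigcup\{O_f:f\in\mathcal{H}\}$ were not dense in $U_i$, some non-empty open $G\subset U_i$ would miss both this union and $N$, and $(ii)$ would contradict maximality. Also $0<|\mathcal{H}|\leq c(U_i)\leq\lambda$, so we can list $\mathcal{H}$, with repetitions, as $\{a(i,\gamma):\gamma<\lambda\}$.

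There are at most $(2^\kappa)^\kappa=2^\kappa$ arrays; list them, with repetitions, as $\{a_\xi:\xi<2^\kappa\}$. Apply Proposition \ref{guess} to the sets $O(\xi,i,\gamma)=O_{a_\xi(i,\gamma)}$ and let
$$
h_\xi=\sum_{i\in J}a_\xi(i,g_\xi(i)).
$$
Since $\{U_i:i\in J\}$ is discrete, $h_\xi$ is a continuous function from $Y$ to $[0,1]$. Any finite intersection of sets of the form $h_\xi^\leftarrow(1)$ meets $U_i$ for infinitely many $i\in J$. So the family
$$
\{h_\xi^\leftarrow(1):\xi<2^\kappa\}\cup\{U(J-\{i\}):i\in J\}
$$
has the finite intersection property. Let $p\in\beta Y$ be in the closure of all its members. Every point of $Y$ has a neighborhood that misses some $U(J-\{i\})$, so $p\notin Y$. Given $N$, let $h=h_\xi$, where the entries of $a_\xi$ vanish on $N$. This proves the Claim.

Now partition $\kappa$ into sets $\{J_\nu:\nu<\kappa\}$ of size $\kappa$. Let $p_\nu$ be given by the Claim for $J_\nu$ and let $P=\cl[\beta Y]{\{p_\nu:\nu<\kappa\}}$. The family $\{U(J_\nu):\nu<\kappa\}$ is discrete, so each $y\in Y$ has a neighborhood in $\beta Y$ that contains at most one $p_\nu$. As $p_\nu\neq y$, it follows that $P\subset Y^\ast$.

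Let $N\subset Y$ be nowhere dense, possibly empty, and let $k_\nu$ be the function given by the Claim for $p_\nu$ and $N$. For $S\subset\kappa$ the function $k_S=\sum_{\nu\in S}k_\nu$ is continuous and takes values in $[0,1]$. If $\nu\in S$, then $k_S\geq k_\nu$, so $\beta k_S(p_\nu)=1$. If $\nu\notin S$, then $k_S\cdot k_\nu=0$, so $\beta k_S(p_\nu)=0$. Thus the points $p_\nu$ are distinct and form a discrete subspace in which disjoint subsets have disjoint closures in $\beta Y$. Therefore $P$ is homeomorphic to $\beta\kappa$. Taking $S=\kappa$ we see that $P\cap\cl[\beta Y]{N}=\emptyset$. Hence $P\subset\R{Y}$.
\end{proof}

\begin{coro}\label{corodiscrete}
Let $X$ be a space and let $\kappa$ be an infinite cardinal with $\kappa^{c(X)}=\kappa$ and $\pi w(X)\leq 2^\kappa$. Then $\R{\kappa\times X}$ contains a copy of $\beta\kappa$.
\end{coro}

The cardinal $\kappa=2^{\pi w(X)}$ always satisfies these conditions, so Question \ref{main} has a positive answer. Moreover, $\cont\times X$ has remote points for every ccc space $X$ with $\pi w(X)\leq 2^\cont$, and in particular for every separable $X$.

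\section{Metrizable Factors}\label{metrizable}

By Proposition \ref{pieces}, a metrizable space of large weight has either many small pieces or one piece that is large everywhere. Theorem \ref{thmsum} takes care of the first case. In the second we use the idea behind Peters' Theorem \ref{thmpeters}.

\begin{lemma}\label{shrink}
Let $\U$ be a pairwise disjoint family of $\mu$ non-empty open subsets of a metrizable space $M$, where $\mathrm{cf}(\mu)>\omega$. Then $M$ has a discrete family of $\mu$ non-empty open sets, each contained in a member of $\U$.
\end{lemma}
\begin{proof}
Let $\bigcup\{\B_n:n<\omega\}$ be a base of $M$ with each $\B_n$ discrete, and choose a non-empty basic set inside each member of $\U$. Some $\B_n$ contains $\mu$ of the chosen sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $\lambda=\pi w(X)$ and $\kappa=2^\lambda$, so that $\kappa^\lambda=\kappa$ and $\mathrm{cf}(\kappa)>\omega$. Let $\U$ be a family of open subsets of $M$ as in Proposition \ref{pieces}$(a)$.

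First assume that $c(U)\leq\lambda$ for all $U\in\U$. Then
$$
\kappa\leq w(M)=d(M)\leq\sum_{U\in\U}d(U)\leq|\U|\cdot\lambda,
$$
so $|\U|\geq\kappa$. By Lemma \ref{shrink}, $M$ has a discrete family $\{G_i:i<\kappa\}$ of non-empty open sets of weight at most $\lambda$. The family $\{G_i\times X:i<\kappa\}$ is discrete in $M\times X$, and its members have $\pi$-weight, hence cellularity, at most $\lambda$. So Theorem \ref{thmsum} applies.

Now assume that $c(U)>\lambda$ for some $U\in\U$. Fix a $\pi$-base $\{P_\gamma:\gamma<\lambda\}$ of $X$, listed with repetitions if necessary. Fix also a base $\bigcup\{\B_n:n<\omega\}$ of $U$ that consists of non-empty sets and such that each $\B_n$ is discrete in $M$. Since $U$ has uniform cellularity, each member $B$ of this base contains $\lambda^+$ pairwise disjoint non-empty open sets. By Lemma \ref{shrink} there is a family $\{B_\gamma:\gamma<\lambda\}$ of distinct non-empty open subsets of $B$ that is discrete in $M$. For every $n<\omega$ the family
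$$
\{B_\gamma\times P_\gamma:B\in\B_n,\ \gamma<\lambda\}
$$
is then discrete in $M\times X$. The union of these families is a $\pi$-base of the regular closed set $R=\cl[M]{U}\times X$. At least one of them is infinite, so $R$ is not pseudocompact. By Proposition \ref{sigmapi} and Lemma \ref{regularclosed}, $M\times X$ has remote points.
\end{proof}

\section{Ultrapowers}\label{ultrapowers}

We turn to factors that are too small. Let $\A=\omega_1\cup\{\infty\}$ be the one-point compactification of the discrete space $\omega_1$. Then $\baire{\A}$ is a compact space of weight $\omega_1$ in which $\baire{\omega_1}$ is dense, so it is one of the spaces $K$ in Theorem \ref{thmsharp}. The method of \cite{hht} shows that, up to absolutes, it is a factor of all of them.

\begin{lemma}\label{model}
Let $M$ be locally compact and metrizable, and let $K$ be a compact space with a dense, nowhere separable, metrizable subspace. Then $M\times K$ is coabsolute with a space $\bigoplus\{L_i\times\baire{\A}:i<\kappa\}$, where $\kappa\leq w(M)$ and each $L_i$ is compact.
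\end{lemma}
\begin{proof}
Let $Z$ be a metric completion of the given dense subspace of $K$. Then $Z$ is nowhere separable, hence nowhere locally compact. Let $\U$ be a family of open subsets of $Z$ as in Proposition \ref{pieces}$(a)$. For $U\in\U$ the cardinal $\mu_U=c(U)$ is uncountable, and $U$ is coabsolute with $\baire{\mu_U}$ by Proposition \ref{pieces}$(b)$. Let $B=\bigoplus\{\baire{\mu_U}:U\in\U\}$. Then
$$
\RO(K)\cong\RO(Z)\cong\prod_{U\in\U}\RO(U)\cong\RO(B).
$$
Since every $\mu_U$ is uncountable, $B$ is homeomorphic to $B\times\baire{\omega_1}$, which is dense in $\beta B\times\baire{\A}$. So the compact spaces $K$ and $\beta B\times\baire{\A}$ are coabsolute.

Next take a well-ordered, locally finite cover of $M$ by at most $w(M)$ open sets with compact closures. Remove from each of them the closures of its predecessors and discard the sets that become empty. This leaves a locally finite, pairwise disjoint family $\{G_i:i<\kappa\}$ of open sets with compact closures and dense union, where $\kappa\leq w(M)$. Let $M_i=\cl[M]{G_i}$. The natural function from $\bigoplus\{M_i:i<\kappa\}$ to $M$ is closed and onto, with finite fibers. It is irreducible because each $G_i$ is dense in $M_i$ and its points have one-point fibers. Thus $L_i=M_i\times\beta B$ is as required.
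\end{proof}

For an ultrafilter $u$ on $\kappa$ and $f,g\in{}^\kappa\omega$, write $f\leq_u g$ if $\{i<\kappa:f(i)\leq g(i)\}\in u$. Let $\mathrm{cf}({}^\kappa\omega/u)$ be the least size of a $\leq_u$-cofinal subset of ${}^\kappa\omega$. Call $\mathcal{G}\subset{}^\kappa\omega_1$ \emph{dominating} if every function from $\kappa$ to $\omega_1$ is pointwise below some member of $\mathcal{G}$. The next argument is in the tradition of the non-existence proofs in \cite{vdvm} and \cite{dowomega1}, which deal with countable sums.

\begin{propo}\label{smallcof}
Let $Y=\bigoplus\{Y_i:i<\kappa\}$, where $Y_i=L_i\times\baire{\A}$ and $L_i$ is compact, and let $\mathcal{G}\subset{}^\kappa\omega_1$ be dominating. If $Y$ has a remote point, then there is a free ultrafilter $u$ on $\kappa$ with $\mathrm{cf}({}^\kappa\omega/u)\leq|\mathcal{G}|$.
\end{propo}
\begin{proof}
Let $p\in\R{Y}$ and let $\mathcal{N}$ be the trace on $Y$ of the neighborhood filter of $p$. Every nowhere dense subset of $Y$ is disjoint from some closed member of $\mathcal{N}$. Let
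$$
u=\Big\{S\subset\kappa:\bigcup_{i\in S}Y_i\in\mathcal{N}\Big\}.
$$
This is an ultrafilter because all these unions are clopen, and it is free because each $Y_i$ is compact. For $y\in Y$ let $(y_n)_{n<\omega}$ be its coordinate in $\baire{\A}$.

Given $g\in\mathcal{G}$, the set
$$
\bigcup_{i<\kappa}\{y\in Y_i:y_n\in\omega_1-g(i)\textrm{ for some }n<\omega\}
$$
is open and dense, so it contains a closed $F_g\in\mathcal{N}$. Since each $F_g\cap Y_i$ is compact, there is $h_g\in{}^\kappa\omega$ such that
\begin{equation}\label{reach}
\textrm{if }y\in F_g\cap Y_i,\textrm{ then }y_n\in\omega_1-g(i)\textrm{ for some }n\leq h_g(i).
\end{equation}

We show that $\{h_g:g\in\mathcal{G}\}$ is $\leq_u$-cofinal. Let $h\in{}^\kappa\omega$. The set
$$
\bigcup_{i<\kappa}\{y\in Y_i:y_n\neq\infty\textrm{ for all }n\leq h(i)\}
$$
is open and dense, so it contains a closed $F\in\mathcal{N}$. For each $i<\kappa$, the set $\{y_n:y\in F\cap Y_i,\ n\leq h(i)\}$ is a compact subset of the discrete space $\omega_1$, so it is finite. Hence there is $g\in\mathcal{G}$ such that
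\begin{equation}\label{below}
\textrm{if }y\in F\cap Y_i,\textrm{ then }y_n<g(i)\textrm{ for all }n\leq h(i).
\end{equation}
The set $\{i<\kappa:F\cap F_g\cap Y_i\neq\emptyset\}$ belongs to $u$. By (\ref{reach}) and (\ref{below}), each of its members satisfies $h(i)<h_g(i)$.
\end{proof}

\section{Martin's Axiom}\label{martin}

In a ccc extension, the ground model functions from $\kappa$ to $\omega_1$ are dominating. So it remains to make $\mathrm{cf}({}^\kappa\omega/u)$ large for all free ultrafilters $u$ on $\kappa$. When $\kappa=\omega$, MA does this by providing an upper bound modulo finite sets. For uncountable $\kappa$ we argue indirectly, by playing two facts about triples against each other. The first one is a consequence of MA.

\begin{lemma}\label{triplesma}
Assume MA, let $|T|<\cont$ and let $\psi:[T]^3\to\omega$. Then there is $f:[T]^2\to\omega$ such that every $t\in[T]^3$ contains a pair $e$ with $f(e)>\psi(t)$.
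\end{lemma}
\begin{proof}
Let $\mathbb{P}$ consist of all $(S,f)$ such that $S\subset T$ is finite, $f:[S]^2\to\omega$ and every $t\in[S]^3$ contains a pair $e$ with $f(e)>\psi(t)$. Order $\mathbb{P}$ by extension.

Two conditions $(S,f)$ and $(S',f')$ that agree on $[S\cap S']^2$ are compatible. To see this, extend $f\cup f'$ to $[S\cup S']^2$ by giving every new pair a value greater than all values of $\psi$ on $[S\cup S']^3$. A triple contained in neither $S$ nor $S'$ contains a new pair, so the result is a condition.

By the $\Delta$-system Lemma it follows that $\mathbb{P}$ is ccc. Taking $S'=\{x\}$, it also follows that $\{(S,f)\in\mathbb{P}:x\in S\}$ is dense for each $x\in T$. A filter that meets these dense sets gives the desired function.
\end{proof}

The second fact holds in ZFC and says the opposite for a sufficiently large $T$. Treating pairs as vertices and triangles as edges in this way goes back to Erd\H os, Hajnal and Rothschild \cite{ehr}.

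\begin{lemma}\label{tripleszfc}
Let $D$ be an infinite family of sets that is closed under finite unions. There are a set $T$ of size $2^{2^{|D|}}$ and a function $\phi:[T]^3\to D$ such that for every $\delta:[T]^2\to D$ there is $t\in[T]^3$ with $\delta(e)\subset\phi(t)$ for all $e\in[t]^2$.
\end{lemma}
\begin{proof}
Let $T_0=D$, let $T_1$ be the set of functions from $T_0$ to $D$, and let $T_2$ be the set of functions from $T_0\times T_1$ to $D$. Let $T$ be their disjoint union. For $x\in T_0$, $y\in T_1$ and $z\in T_2$ put $\phi(\{x,y,z\})=z(x,y)$, and define $\phi$ arbitrarily on the other triples. Given $\delta$, define $z_0\in T_2$, $y_0\in T_1$ and $x_0\in T_0$, in this order, by
$$
z_0(x,y)=\delta(\{x,y\})\cup y(x),\qquad y_0(x)=\delta(\{x,z_0\})\cup x,\qquad x_0=\delta(\{y_0,z_0\}).
$$
Then $\phi(\{x_0,y_0,z_0\})=\delta(\{x_0,y_0\})\cup\delta(\{x_0,z_0\})\cup\delta(\{y_0,z_0\})$.
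\end{proof}

For the next two results we work under the following assumption.

\begin{quote}
$(\ast)$ $\theta$ is an uncountable strong limit cardinal in the ground model $\V$, and $\W$ is a ccc forcing extension of $\V$ that satisfies MA and $\cont\geq\theta$.
\end{quote}

The models $\V$ and $\W$ have the same cardinals. We also need the covering property of ccc extensions \cite[VII.5.5]{kunenbook}: if $S,S'\in\V$ and $f:S\to S'$ is in $\W$, then $\V$ contains a function $\delta$ on $S$ such that each $\delta(s)$ is a subset of $S'$, countable in $\V$, with $f(s)\in\delta(s)$.

\begin{propo}\label{largecof}
Assume $(\ast)$. In $\W$, if $u$ is a free ultrafilter on a cardinal $\kappa\leq\cont$, then $\mathrm{cf}({}^\kappa\omega/u)\geq\theta$.
\end{propo}
\begin{proof}
Since $\kappa\leq\cont$, the ultrafilter $u$ is not countably complete. So there is $\nu\in{}^\kappa\omega$ that is unbounded on every member of $u$. Consequently every countable set $\{k_n:n<\omega\}\subset{}^\kappa\omega$ is $\leq_u$-bounded, namely by the function $i\mapsto\max\{k_n(i):n\leq\nu(i)\}$.

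Suppose that $\{h_\xi:\xi<\mu\}$ is $\leq_u$-cofinal, where $\omega\leq\mu<\theta$. Let $D$ be the set of countable subsets of $\mu$ as computed in $\V$. Apply Lemma \ref{tripleszfc} to $D$ inside $\V$ to obtain $T$ and $\phi$. Since $\theta$ is a strong limit in $\V$, we have $|T|<\theta$. Thus $|T|<\cont$ in $\W$.

We now work in $\W$. For each $d\in D$ choose $k_d\in{}^\kappa\omega$ such that $h_\xi\leq_u k_d$ for all $\xi\in d$. For each $i<\kappa$, apply Lemma \ref{triplesma} to the function $t\mapsto k_{\phi(t)}(i)$ to obtain $f_i:[T]^2\to\omega$. For $e\in[T]^2$ define $f^e\in{}^\kappa\omega$ by $f^e(i)=f_i(e)$. Then
\begin{equation}\label{above}
\max\{f^e(i):e\in[t]^2\}>k_{\phi(t)}(i)\quad\textrm{for all }t\in[T]^3\textrm{ and }i<\kappa.
\end{equation}

For each $e\in[T]^2$ choose $\xi(e)<\mu$ with $f^e\leq_u h_{\xi(e)}$. By the covering property there is $\delta:[T]^2\to D$ in $\V$ such that $\xi(e)\in\delta(e)$ for all $e$. Because $\delta\in\V$, the choice of $\phi$ gives $t\in[T]^3$ with $\delta(e)\subset\phi(t)$ for all $e\in[t]^2$. Hence
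$$
f^e\leq_u h_{\xi(e)}\leq_u k_{\phi(t)}
$$
for each of the three pairs $e\subset t$. Intersecting three members of $u$, we find an $i<\kappa$ at which (\ref{above}) fails. This is a contradiction.
\end{proof}

\begin{thm}\label{thmnone}
Assume $(\ast)$. In $\W$, let $M$ be a locally compact metrizable space with $w(M)<\theta$, and let $K$ be a compact space with a dense, nowhere separable, metrizable subspace. Then $M\times K$ has no remote points.
\end{thm}
\begin{proof}
Let $Y=\bigoplus\{L_i\times\baire{\A}:i<\kappa\}$ be given by Lemma \ref{model}, so that $\kappa<\theta$. Both $M\times K$ and $Y$ are paracompact, hence normal. By Proposition \ref{transfer} it is enough to show that $\R{Y}=\emptyset$.

Let $\mathcal{G}={}^\kappa\omega_1\cap\V$. This family is dominating by the covering property, and $|\mathcal{G}|<\theta$ because $\theta$ is an uncountable strong limit in $\V$. If $Y$ had a remote point, Proposition \ref{smallcof} would give a free ultrafilter $u$ on $\kappa$ with $\mathrm{cf}({}^\kappa\omega/u)<\theta$. This contradicts Proposition \ref{largecof}.
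\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
Let $\theta$ be inaccessible in $\V$. By the Solovay-Tennenbaum Theorem \cite[VIII.6.3]{kunenbook} there is a ccc extension $\W$ that satisfies MA and $\cont=\theta$, so $(\ast)$ holds. In $\W$, let $M$ and $K$ be as in the statement. Since $\pi w(K)<\cont$, MA implies that $2^{\pi w(K)}=\theta$. If $w(M)\geq\theta$, then $M\times K$ has remote points by Theorem \ref{thmmain}. If $w(M)<\theta$, it has none by Theorem \ref{thmnone}.
\end{proof}

Local compactness cannot be dropped from Theorem \ref{thmsharp}, since $\baire{\omega_1}\times\baire{\A}$ has remote points by Theorem \ref{thmpeters}.

Theorem \ref{thmnone} itself needs no large cardinals. For example, start with GCH, let $\theta=\omega_\omega$ and force MA with $\cont=\omega_{\omega+1}$. In the extension $\omega_n\times\baire{\A}$ has no remote points for any $n<\omega$, although $\baire{\A}$ has weight $\omega_1$. The inaccessible cardinal serves only to make the lower and upper bounds meet.

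\begin{ques}
Assume that there is a space $X$ such that $\kappa\times X$ has no remote points for any $\kappa<2^{\pi w(X)}$. Must $2^{\pi w(X)}$ be weakly inaccessible?
\end{ques}

Our lower bound says nothing about separable spaces. Dow \cite{dowseparable} showed that, consistently, some separable non-pseudocompact space has no remote points. By Corollary \ref{corodiscrete}, the sum of $\cont$ copies of any separable space has them.

\begin{ques}
Is it provable in ZFC that $\omega_1\times X$ has remote points for every separable space $X$?
\end{ques}

\end{document}
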